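# Discrete contact mechanics from one identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anahory Simoes, Martín de Diego, Lainz Valcázar and de León proved that the discrete Herglotz flow is a conformal contactomorphism. They also proved that every regular contact Lagrangian has an exact discrete Lagrangian, which reproduces its flow. We derive both theorems from one identity of one-forms, using only the inverse function theorem and smooth dependence of ODE solutions on initial data. Our construction of the exact discrete Lagrangian needs no nonholonomic mechanics, boundary value theory or calculus of variations, and it is uniform in the time step. A short proof of the variational order theorem follows.

## 1. The theorems

All maps are smooth and $Q$ is an $n$-manifold. The canonical contact form on $T^*Q\times\mathbb R$ is $\eta=dz-p\,dq$. Numbered references to [1] are to its arXiv version.

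### The discrete flow

Let $L_d(q_0,q_1,z_0)$ be a function on an open set $D\subset Q\times Q\times\mathbb R$. Put $z_1=z_0+L_d$ and
$$
\sigma=1+D_zL_d,\qquad p_1=D_2L_d,\qquad p_0=-D_1L_d/\sigma . \tag{1}
$$
If $\sigma$ vanishes nowhere, the *discrete Legendre transforms* and their one-forms are
$$
F^-=(q_0,p_0,z_0),\qquad F^+=(q_1,p_1,z_1),\qquad \eta^\pm=(F^\pm)^*\eta .
$$
The *discrete Herglotz equations* for $y_k=(q_k,q_{k+1},z_k)$ are $F^+(y_{k-1})=F^-(y_k)$.

We call $L_d$ *regular* if $\sigma$ vanishes nowhere and $F^-$ is a local diffeomorphism. For a local inverse $G$ of $F^-$, the discrete Lagrangian and Hamiltonian flows are
$$
\Phi=G\circ F^+,\qquad \widetilde\Phi=F^+\circ G,
$$
wherever these are defined. The following is the result that [1] calls its main one.

**Theorem A** ([1, Theorem 3.9]). *If $L_d$ is regular, then $\eta^\pm$ are contact forms, the maps $F^+,\Phi,\widetilde\Phi$ are local diffeomorphisms, and*
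$$
\Phi^*\eta^-=\sigma\,\eta^-,\qquad
\Phi^*\eta^+=(\sigma\circ\Phi)\,\eta^+,\qquad
\widetilde\Phi^*\eta=(\sigma\circ G)\,\eta .
$$
*In particular, both flows are conformal contactomorphisms.*

### The exact discrete Lagrangian

Let $L(q,v,z)$ be a *regular* Lagrangian on $TQ\times\mathbb R$. This means that $\mathbb FL=(q,p,z)$, with $p=L_v$, is a local diffeomorphism. The Herglotz equations
$$
\dot q=v,\qquad \dot p=L_q+L_z\,p,\qquad \dot z=L \tag{2}
$$
define a vector field $\xi$ with flow $\phi_t$. For $x=(q,v,z)$ write $\phi_t(x)=(q(t),v(t),z(t))$. Wherever $\phi_h$ is defined, the *contact exponential map* is
$$
\exp_h(x)=(q,\,q(h),\,z).
$$

**Theorem B** (contains [1, Theorems 4.1, 4.3 and 4.4]).

**(i)** *Let $V\subset TQ\times\mathbb R$ be open and relatively compact. For all sufficiently small $h>0$, the map $\exp_h$ is a diffeomorphism from $V$ onto an open set.*

*Now take any $h>0$ and any open $V$ that $\exp_h$ maps diffeomorphically onto an open set $D$. Let $R:D\to V$ be the inverse, and take as discrete Lagrangian*
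$$
L^e_h=\int_0^h L\circ\phi_t\circ R\;dt .
$$

**(ii)** *$L_h^e$ is regular, with $F^-=\mathbb FL\circ R$ and $F^+=\mathbb FL\circ\phi_h\circ R$.*

**(iii)** *If $\mathbb FL$ is a diffeomorphism and $H=(pv-L)\circ\mathbb FL^{-1}$, then $F^+=\phi_h^{X_H}\circ F^-$, where $\phi^{X_H}$ is the contact Hamiltonian flow of $H$.*

**(iv)** *Let $x(t)$ solve (2) on $[0,Nh]$, with $x(kh)\in V$ for $0\le k<N$. Then $q_k=q(kh)$, $z_k=z(kh)$ solves the discrete Herglotz equations. If $\mathbb FL$ is injective on $V$, this is the only solution in $D$ with initial data $(q(0),q(h),z(0))$.*

## 2. Previous proofs and what is new

**Theorem A.** The Hamiltonian form is due to Vermeeren, Bravetti and Seri [2, Theorem 2]. Their proof, the shortest I know, differentiates the update rule for $z$. The proof in [1] makes the same computation. It treats the invertibility of $F^+$ in a separate lemma, by appeal to the implicit function theorem, and reaches $\widetilde\Phi$ by conjugation. Later treatments use Legendrian submanifolds of a contact product [3] or contact Tulczyjew relations [4].

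**Theorem B.** The only proof I know is that of [1]. It obtains the exponential map in three steps:

1. It rewrites (2) as a singular Lagrangian system on $T(Q\times\mathbb R)$ with a nonlinear nonholonomic constraint.
2. It applies the nonholonomic exponential map of [5], which rests on the two-point boundary value theory of [6].
3. It eliminates the extra variable by Herglotz's variational principle.

For (ii), it solves the variational equation for $z$, integrates by parts, and computes three partial derivatives of $L_h^e$.

**What is new.** The main simplification is in Theorem B.

- The three steps above, and the results they cite, are replaced by one application of the inverse function theorem, to a map that is the identity at $h=0$.
- Part (ii) follows by comparing coefficients in the identity that proves Theorem A. The action integral is never varied.
- The conclusion is stronger. Part (i) holds on every prescribed relatively compact open set, whereas [1] asserts the existence of some open set.

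For Theorem A the gain is modest. The invertibility statements and all three formulas come directly from identity (3) below, with no separate lemma and no conjugation. The identity itself is the one-line computation already in [1, 2]. It is equivalent to the formula for $\widetilde\Phi^*\eta$, so every proof must establish it.

The individual tools are known. Generating functions for contact transformations go back to Lie and Herglotz (see [7]). They are used in [2, Theorem 3] to recover a discrete Lagrangian from a contact map. Formula (5) below is standard; see [2, Section 2]. Division by $h$ to remove the degeneracy at $h=0$ is used for $z$-independent Lagrangians by Patrick and Cuell [9], and it also appears in [5].

## 3. The identity and the proof of Theorem A

Definitions (1) say that the partial derivatives of $z_1$ with respect to $z_0,q_1,q_0$ are $\sigma,\ p_1,\ -\sigma p_0$. They are therefore **equivalent** to
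$$
\boxed{\,dz_1-p_1\,dq_1=\sigma\,(dz_0-p_0\,dq_0).\,} \tag{3}
$$
In particular, any triple $(\sigma,p_0,p_1)$ that satisfies (3), with $\sigma$ nowhere zero, is the triple (1).

**Proof of Theorem A.** Identity (3) reads $\eta^+=\sigma\eta^-$. The form $\eta^-$ is contact because $F^-$ is a local diffeomorphism, so its nowhere-zero multiple $\eta^+$ is contact. Thus $F^+$ pulls the volume form $\eta\wedge(d\eta)^n$ back to a volume form. Hence $F^+$, and with it $\Phi$ and $\widetilde\Phi$, is a local diffeomorphism.

Since $G^*\eta^-=\eta$, we have $\Phi^*\eta^-=\eta^+=\sigma\eta^-$. The other two formulas are the pullbacks of $\eta^+=\sigma\eta^-$ by $\Phi$ and by $G$. ∎

## 4. Proof of Theorem B

**(i)** In a chart of $Q$, introduce the mean velocity $w$ and the map $E$:
$$
w(h,x)=\int_0^1 v(sh)\,ds,\qquad E(h,x)=\big(h,\,q,\,w(h,x),\,z\big).
$$
They are smooth near $(0,x)$ for every $x$ over the chart. Since $\dot q=v$,
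$$
\exp_h(x)=\big(q,\ q+h\,w(h,x),\ z\big). \tag{4}
$$

The map $E$ preserves $h$ and is the identity on $\{h=0\}$. Its differential there is triangular with identity diagonal blocks, so $E$ is a diffeomorphism near each $(0,x)$. For $h\neq0$, the map $(q,w,z)\mapsto(q,q+hw,z)$ is a linear isomorphism. By (4), each $x$ therefore has a fixed neighbourhood on which $\exp_h$ is an open embedding for all small $h>0$. This already proves [1, Theorem 4.1].

Finitely many such neighbourhoods cover $\overline V$, so $\exp_h$ is a local diffeomorphism on $V$ for small $h>0$. Suppose injectivity fails for arbitrarily small $h$. Then
$$
\exp_{h_j}(x_j)=\exp_{h_j}(x_j'),\qquad x_j\ne x_j'\in V,\qquad h_j\downarrow0 .
$$
Pass to a subsequence with $x_j\to x$ and $x'_j\to x'$. The two limits have the same $q$ and $z$. In a chart about that $q$, (4) gives $w(h_j,x_j)=w(h_j,x_j')$ for large $j$, so the limits also have the same $v$. Thus $x=x'$, contradicting injectivity on the fixed neighbourhood of $x$.

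**(ii)** Put $\eta_L=\mathbb FL^*\eta=dz-p\,dq$. By (2) and $p=L_v$,
$$
\mathcal L_\xi\eta_L=dL-(L_q+L_zp)\,dq-p\,dv=L_z\,\eta_L .
$$
Hence $\frac{d}{dt}\phi_t^*\eta_L=(L_z\circ\phi_t)\,\phi_t^*\eta_L$, and so
$$
\phi_h^*\eta_L=\lambda\,\eta_L,\qquad \lambda=e^{\int_0^hL_z\circ\phi_t\,dt}>0. \tag{5}
$$
By the definition of $R$, we can write
$$
\mathbb FL\circ R=(q_0,a_0,z_0),\qquad \mathbb FL\circ\phi_h\circ R=(q_1,a_1,z_1),
$$
where $z_1=z_0+L^e_h$ because $\dot z=L$. Pulling (5) back by $R$ gives
$$
dz_1-a_1\,dq_1=(\lambda\circ R)\,(dz_0-a_0\,dq_0).
$$
This has the form (3). Therefore $\sigma=\lambda\circ R>0$, $p_0=a_0$ and $p_1=a_1$, which gives both formulas. Finally, $F^-=\mathbb FL\circ R$ is a local diffeomorphism, so $L^e_h$ is regular.

**(iii)** We have $dH=v\,dp-L_q\,dq-L_z\,dz$. In the coordinates $(q,p,z)$, equations (2) thus become
$$
\dot q=H_p,\qquad \dot p=-H_q-pH_z,\qquad \dot z=pH_p-H,
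$$
which are the equations of $X_H$. So $\mathbb FL\circ\phi_h=\phi_h^{X_H}\circ\mathbb FL$, and (ii) gives the claim.

**(iv)** We have $y_k=\exp_h(x(kh))$. By (ii),
$$
F^+(y_{k-1})=\mathbb FL(x(kh))=F^-(y_k)\qquad(0<k<N).
$$
The first equality also holds for $k=N$ and gives the last update of $z$. If $\mathbb FL$ is injective on $V$, then $F^-$ is injective on $D$, so $y_{k-1}$ determines $y_k$. ∎

**Remark.** The two qualifications in Theorem B, which [1] leaves implicit, are necessary.

- *Small $h$ in (i).* For $L=(v^2-q^2)/2$ we have $\exp_\pi(q,v,z)=(q,-q,z)$, which is nowhere a local diffeomorphism.
- *Injectivity in (iv).* On $Q=\mathbb R^2$, the Lagrangian $L=e^{v^1}\cos v^2$, where $v^1,v^2$ are the components of $v$, is regular. Here $L^e_h=hL((q_1-q_0)/h)$. If $V$ is large enough, the discrete equations allow the second component of the velocity to jump by $2\pi$.

## 5. A consequence: the order theorem

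The exact discrete Lagrangian was introduced in [1] for the sake of error analysis, which was left there as future work. For $z$-independent Lagrangians, the order theorem is due to Marsden and West [8] and to Patrick and Cuell [9]. The proof in [9] first loses one order and then recovers it by a past–future symmetry. An estimate of this type for contact Lie group integrators appears in [10]. The map $E$ gives a direct proof in which no order is lost.

Fix $x_*\in TQ\times\mathbb R$ and work in a chart. Take $V$ to be a small neighbourhood of $x_*$, and let $\mathbb FL^{-1}$ be the local inverse with values near $x_*$.

**Corollary C.** *Let $r\ge1$. Suppose that*
$$
L_d(q,q+hw,z)=L^e_h(q,q+hw,z)+h^{r+1}f(h,q,w,z),
$$
*with $f$ smooth near $(0,x_*)$. Then, for small $h>0$, $L_d$ is regular where $(q,w,z)$ is near $x_*$. The corresponding Hamiltonian flow satisfies*
$$
\widetilde\Phi=\mathbb FL\circ\phi_h\circ\mathbb FL^{-1}+O(h^{r+1}),
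$$
*uniformly on a fixed neighbourhood of $\mathbb FL(x_*)$.*

**Proof.** Define $\ell^e$ by
$$
\ell^e(E(h,x))=\int_0^1L(\phi_{sh}(x))\,ds .
$$
It is smooth near $(0,x_*)$, with $\ell^e(0,\cdot)=L$ and $L_h^e(q,q+hw,z)=h\,\ell^e(h,q,w,z)$.

Let $\varepsilon$ be an independent parameter and put $\ell=\ell^e+\varepsilon f$. For the discrete Lagrangian $h\ell$, with $w=(q_1-q_0)/h$, definitions (1) become
$$
\sigma=1+h\ell_z,\qquad p_1=\ell_w,\qquad \sigma p_0=\ell_w-h\ell_q .
$$
At $h=\varepsilon=0$ we have $\sigma=1$, and the last equation is $p_0=L_v(q_0,w,z_0)$. Since $L_{vv}$ is invertible, this equation can be solved for $w$ as a smooth function of $(h,\varepsilon,u)$ near $(0,0,\mathbb FL(x_*))$, where $u=(q_0,p_0,z_0)$. So $h\ell$ is regular there for $h>0$, and its Hamiltonian flow is
$$
u\longmapsto (q_1,p_1,z_1)=u+h\,\big(w,\ \ell_q+\ell_zp_0,\ \ell\big)=u+h\,\Psi(h,\varepsilon,u),
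$$
with $\Psi$ smooth, including at $h=0$.

The value $\varepsilon=0$ gives the exact flow, by Theorem B(ii). The value $\varepsilon=h^r$ gives the flow of $L_d$. Their difference is
$$
h\big(\Psi(h,h^r,u)-\Psi(h,0,u)\big)=O(h^{r+1}).\qquad∎
$$

## References

1. A. Anahory Simoes, D. Martín de Diego, M. Lainz Valcázar, M. de León, *On the geometry of discrete contact mechanics*, arXiv:2003.11892.
2. M. Vermeeren, A. Bravetti, M. Seri, *Contact variational integrators*, J. Phys. A 52 (2019), 445206; arXiv:1902.00436.
3. O. Esen, C. Sardón, M. Zajac, *A discrete Hamilton–Jacobi theory for contact Hamiltonian dynamics*, arXiv:2209.05922.
4. L. Colombo, M. de León, *Contact Tulczyjew geometry for continuous and discrete dissipative dynamics on skew algebroids*, arXiv:2606.10515.
5. A. Anahory Simoes, J. C. Marrero, D. Martín de Diego, *Exact discrete Lagrangian mechanics for nonholonomic mechanics*, arXiv:2003.11362.
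6. J. C. Marrero, D. Martín de Diego, E. Martínez, *On the exact discrete Lagrangian function for variational integrators: theory and applications*, arXiv:1608.01586; and *Local convexity for second order differential equations on a Lie algebroid*, arXiv:2103.14418.
7. R. B. Guenther, C. M. Guenther, J. A. Gottsch, *The Herglotz Lectures on Contact Transformations and Hamiltonian Systems*, Toruń, 1996.
8. J. E. Marsden, M. West, *Discrete mechanics and variational integrators*, Acta Numer. 10 (2001), 357–514.
9. G. W. Patrick, C. Cuell, *Error analysis of variational integrators of unconstrained Lagrangian systems*, Numer. Math. 113 (2009), 243–264.
10. L. Colombo, *Structure-preserving optimal control of open quantum systems via a discrete contact PMP*, arXiv:2512.18879.
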